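\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{fact}{Fact}
\newtheorem*{restated}{Theorem \ref{thm:main}}

\newcommand{\tuple}[1]{\left\langle #1 \right\rangle}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\IO}{\mathrm{IO}}
\newcommand{\IZF}{\mathrm{IZF}}
\newcommand{\IKP}{\mathrm{IKP}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\Tri}{\mathrm{Tri}}
\newcommand{\LEM}{\mathrm{LEM}}
\newcommand{\eps}{\mathrel{\varepsilon}}
\newcommand{\wn}{{\sim}}
\newcommand{\down}{{\downarrow}}
\newcommand{\tv}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\TC}{TC}

\title[The first-order theory of ordinals]{The first-order theory of ordinals\\ in intuitionistic set theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
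\subjclass[2020]{Primary: 03E70; Secondary: 03B25, 03E10, 03F25, 03F55}

\begin{document}

\begin{abstract}
  Classically, the first-order theory of the ordering of the ordinals is decidable. We show that this depends entirely on the ordering being linear. We consider seven evident axioms for the intuitionistic ordinals, in a language with $<$ as its only symbol. With trichotomy added, they form a decidable theory that holds in $\omega^2$. With the negation of trichotomy added, they form a theory that is bi-interpretable with ``$\IZF + {}$excluded middle fails'', so that the whole universe of sets is first-order definable from the ordering of its ordinals. Moreover, the statement that the seven axioms do not prove trichotomy is equivalent to the consistency of $\ZF$, and every extension of $\IZF$ that does not prove excluded middle has an undecidable theory of ordinals.
\end{abstract}

\maketitle

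\section{Introduction}

The purpose of this paper is to determine how much of an intuitionistic universe of sets can be recovered from its ordinals. The question comes from the study of the constructible universe $L$ by Lubarsky \cite{lubarsky93,lubarsky23} and by Matthews and Rathjen \cite{matthews-rathjen24}. Recently, Wang \cite{wang25} showed that two incomparable ordinals suffice to map any set injectively onto an antichain of ordinals, and deduced that in their presence $\Ord \subseteq L$ implies $V = L$. There, the codes are made and read with the help of the surrounding set theory. We shall show that no such help is needed: the bare ordering of the ordinals, with a few obvious first-order axioms, already is a full set theory.

As usual, an \emph{ordinal} is a transitive set of transitive sets. We consider intuitionistic first-order logic with equality and one relation symbol $<$, which is intended to be membership between ordinals. We write $\xi \le \eta$ for $\xi < \eta \lor \xi = \eta$, and $\xi \subseteq \eta$ for $\forall \zeta < \xi \ \zeta < \eta$. The formula $\xi^+ < \lambda$ abbreviates $\exists \eta < \lambda \ \forall \zeta \, (\zeta < \eta \leftrightarrow \zeta \le \xi)$. The theory $\IO$ of \emph{intuitionistic ordinals} consists of the universal closures of the following axioms and schemes, in which $\varphi$ may contain parameters:
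\begin{align*}
  &\text{(Ext)}   && \alpha \subseteq \beta \land \beta \subseteq \alpha \rightarrow \alpha = \beta, \\
  &\text{(Trans)} && \alpha < \beta \land \beta < \gamma \rightarrow \alpha < \gamma, \\
  &\text{(Ind)}   && \forall \alpha \, (\forall \xi < \alpha \ \varphi(\xi) \rightarrow \varphi(\alpha)) \rightarrow \forall \alpha \ \varphi(\alpha), \\
  &\text{(Sep)}   && \forall \eta \ \forall \xi < \eta \, (\varphi(\eta) \rightarrow \varphi(\xi)) \rightarrow \exists \beta \ \forall \xi \, (\xi < \beta \leftrightarrow \xi < \alpha \land \varphi(\xi)), \\
  &\text{(Coll)}  && \exists \beta \ \forall \xi < \alpha \, (\exists \eta \ \varphi(\xi, \eta) \rightarrow \exists \eta < \beta \ \varphi(\xi, \eta)), \\
  &\text{(Pow)}   && \exists \beta \ \forall \xi \, (\xi \subseteq \alpha \rightarrow \xi < \beta), \\
  &\text{(Inf)}   && \exists \lambda \, (\alpha < \lambda \land \forall \xi < \lambda \ \xi^+ < \lambda).
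\end{align*}
The theory $\IZF$, formulated as usual with collection, proves all of these for $\tuple{\Ord; \in}$. For (Coll), collect the witnesses into a set $s$ of ordinals and take $\beta = \bigcup_{\eta \in s} \eta^+$. For (Pow), take $\beta = \mathcal{P}(\alpha) \cap \Ord$. For (Inf), let $\lambda$ be the closure of $\alpha^+$ under the successor operation. The other four are immediate.

We denote by $\Tri$ the sentence $\forall \alpha, \beta \, (\alpha < \beta \lor \alpha = \beta \lor \beta < \alpha)$, and by $\LEM$ the set-theoretic sentence $\mathcal{P}(1) = 2$, so that $\IZF + \LEM$ is $\ZF$. Although our axioms are named after those of set theory, they have very little content when the ordering is linear:

\begin{proposition}
  \label{prop:classical}
  The theory $\IO + \Tri$ is decidable. Its theorems are exactly the sentences that are classically true in every non-zero multiple of $\omega^2$.
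\end{proposition}

\begin{proof}
  The non-zero multiples of $\omega^2$ are exactly the non-empty well-orderings satisfying (Inf). Such an ordinal $\theta$ clearly satisfies $\Tri$ and all axioms of $\IO$ except perhaps (Coll). For (Coll), split $\theta$ at some $\gamma$ above $\alpha$ and the parameters. By the Feferman--Vaught theorem for ordered sums \cite{feferman-vaught59}, for $\xi < \gamma \le \eta$ the formula $\varphi(\xi, \eta)$ is equivalent to a finite disjunction of conditions $\psi_i(\xi) \land \chi_i(\eta)$. So it suffices to take $\beta$ above $\gamma$ and above one witness for each satisfiable $\chi_i$.

  Conversely, $\IO + \Tri$ proves every instance of excluded middle, by Lemma~\ref{lem:omega} below. It therefore contains the classical theory of linear orderings with (Ind). By Doner, Mostowski and Tarski \cite{dmt78}, that theory is decidable and proves exactly the sentences true in all well-orderings. Hence $\IO + \Tri$ is its extension by the single sentence (Inf).
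\end{proof}

Our main result is that the same axioms behave in the opposite way as soon as trichotomy is not provable. Two theories are \emph{bi-interpretable} if each interprets the other in such a way that both composite interpretations are, provably, definably isomorphic to the identity. The interpretations in our bi-interpretation will use no parameters and will leave equality and the connectives unchanged.

\begin{theorem}
  \label{thm:main}
  \leavevmode
  \begin{enumerate}
    \item The theories $\IO + \neg \Tri$ and $\IZF + \neg \LEM$ are bi-interpretable, the former being interpreted in the latter as $\tuple{\Ord; \in}$.
    \item The following are equivalent: $\ZF$ is consistent; $\IO + \neg \Tri$ is consistent; $\IO \nvdash \Tri$.
    \item Every extension of $\IO$ that does not prove $\Tri$ is undecidable.
  \end{enumerate}
\end{theorem}

Any axiom that $\ZF$ refutes, such as Church's thesis or Brouwer's continuity principle, implies $\neg \LEM$ over $\IZF$. By (1), under any such axiom every sentence of set theory is equivalent to a first-order sentence about the ordering of the ordinals. By (2), which is proved by effective transformations of proofs, $\ZF$ (if consistent) cannot even prove that trichotomy is independent of the seven axioms above, although these hold in $\omega^2$.

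Let us compare this with earlier work. Classically, set theory can be reduced to a theory of ordinals only after the language is enriched, with function symbols as in Takeuti \cite{takeuti65}, or with a pairing function and a second sort for sets of ordinals as in Koepke and Koerwien \cite{koepke-koerwien05}. From Wang \cite[Propositions 1 and 9]{wang25} we take two ideas: comparing $2$ with an ordinal made of truth values, and representing a subset of an antichain by the ordinal it generates (see also \cite{wang26}). Wang builds antichains by set-theoretic recursion, using ordinal addition. We replace this by a single diagonal argument, after which a code can be read off from the covering relation of $<$. That comprehension principles for a non-linear ordering can carry set-theoretic strength is familiar from Friedman's concept calculus \cite{friedman11}, which concerns classical theories designed for this purpose. For (2) and (3) we also use Friedman's elimination of extensionality \cite{friedman73}, and his device of letting a fixed formula stand for falsity \cite{friedman78}.

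\section{Constructing codes}
\label{sec:codes}

In this section we work in $\IO$, so all variables range over ordinals. A \emph{class} is given by a formula with parameters. A class $A$ is \emph{bounded by} $\alpha$ if $\xi < \alpha$ for all $\xi \in A$. We identify an ordinal with the class of its predecessors, so by (Sep) and (Ext) every bounded, downward closed class is an ordinal. In particular, we have the empty ordinal $0$. By (Pow) every $\alpha$ lies below some ordinal, so we also have $\alpha^+ = \{\xi : \xi \le \alpha\}$. We put $1 = 0^+$ and $2 = 1^+$.

\begin{lemma}
  \label{lem:basic}
  The relation $<$ is irreflexive. The image of a bounded class under a definable function is bounded, and so is the union of two bounded classes.
\end{lemma}

\begin{proof}
  If $\neg \xi < \xi$ for all $\xi < \alpha$, then $\alpha < \alpha$ implies its own negation. So irreflexivity follows by (Ind). To bound the image of $A$ under $F$, apply (Coll) to the formula $\xi \in A \land \eta = F(\xi)$. Since $0 \neq 1$, any class $\{\alpha, \beta\}$ is an image of $2$ and hence has a bound. By (Trans), this also bounds the union of any two classes bounded by $\alpha$ and $\beta$.
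\end{proof}

We shall use this lemma without further mention. For a bounded class $A$, we write
\[\down A = \{\xi : \exists x \in A \ \xi \le x\}\]
for the ordinal generated by $A$. The class $\Omega = \{\xi : \xi \subseteq 1\}$ is downward closed and is bounded by (Pow), so it is an ordinal. Clearly $2 \subseteq \Omega$.

\begin{lemma}
  \label{lem:omega}
  $\Tri$ is equivalent to $\Omega = 2$, and it implies $\varphi \lor \neg \varphi$ for every formula $\varphi$.
\end{lemma}

\begin{proof}
  Assume $\Tri$ and let $\xi \subseteq 1$. Either $\xi = 0$, or $0 < \xi$ and hence $\xi = 1$. So $\Omega = 2$.

  Now assume $\Omega = 2$. For any $\varphi$ in which $\zeta$ is not free, the ordinal $\{\zeta < 1 : \varphi\}$ is $0$ or $1$, so $\varphi \lor \neg \varphi$. We prove that any $\xi, \eta$ are comparable by induction on $\xi$, with a side induction on $\eta$. As $<$ is decidable, we may suppose that $\neg \xi < \eta$ and $\neg \eta < \xi$. Each $\zeta < \xi$ is comparable with $\eta$, and $\eta \le \zeta$ would give $\eta < \xi$, so $\zeta < \eta$. Thus $\xi \subseteq \eta$. Likewise $\eta \subseteq \xi$ by the side induction, and so $\xi = \eta$.
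\end{proof}

From now on, we fix an ordinal $b$ such that $2 \subseteq b$ and $\xi \subseteq 1$ for all $\xi < b$. For Theorem~\ref{thm:main} we only need $b = \Omega$; the extra generality will be useful for set theories without powersets. Observe that
\begin{equation}
  \label{eq:b}
  \neg b < 2 \quad \text{and} \quad \neg 2 < b,
\end{equation}
since these would give $b < b$ and $1 < 1$ respectively. So $2$ and $b$ are incomparable unless they are equal. We do not yet assume that they are distinct, and instead write
\[\wn \varphi \quad \text{for} \quad \varphi \rightarrow b = 2.\]

The first step is a version of the Burali-Forti argument. It produces ordinals that escape any given bound without passing above $b$.

\begin{lemma}
  \label{lem:tag}
  For every $\alpha$, the class
  \[t_\alpha = \{\xi : \xi \le 2 \lor (\xi < \alpha \land \wn (b \le \xi))\}\]
  is an ordinal, and it satisfies $\wn (b \le t_\alpha)$ and $\neg t_\alpha < \alpha$.
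\end{lemma}

\begin{proof}
  The class is the union of two bounded, downward closed classes. If $b < t_\alpha$, then $b \le 2$ or $\wn (b \le b)$, and by \eqref{eq:b} either case gives $b = 2$. We cannot have $b = t_\alpha$, by \eqref{eq:b} and because $2 < t_\alpha$. Hence $\wn (b \le t_\alpha)$. It follows that $t_\alpha < \alpha$ would imply $t_\alpha < t_\alpha$.
\end{proof}

Let $U = \{x : b < x\}$. We define a covering relation and a membership relation by the bounded formulae
\begin{align*}
  u \lessdot y \quad & :\Longleftrightarrow \quad u < y \land \forall v < y \ \wn (u < v), \\
  x \eps y \quad     & :\Longleftrightarrow \quad b < x \land \exists u < y \, (x \lessdot u \land u \lessdot y).
\end{align*}
Note that $y^\varepsilon = \{x : x \eps y\}$ is a subclass of $U$ bounded by $y$. In the other direction, for any class $A \subseteq U$ bounded by $\alpha$, we define its \emph{code}
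\[C_\alpha(A) = \down \bigl( \{b\} \cup \bigl\{ \down \{x, t_\alpha\} : x \in A \bigr\} \bigr).\]
Then $C_\alpha(A) \in U$, and $A' \subseteq A$ implies $C_\alpha(A') \subseteq C_\alpha(A)$. The point of $t_\alpha$ is that the ordinals $\down \{x, t_\alpha\}$ form an antichain, however the elements of $A$ are ordered.

\begin{proposition}
  \label{prop:code}
  Let $A \subseteq U$ be bounded by $\alpha$. Then for every $x$,
  \[x \in A \rightarrow x \eps C_\alpha(A) \qquad \text{and} \qquad x \eps C_\alpha(A) \rightarrow x \in A \lor b = 2.\]
\end{proposition}

\begin{proof}
  Write $t = t_\alpha$, $y = C_\alpha(A)$ and $u_z = \down \{z, t\}$ for $z \in A$.

  Let $x \in A$, so that $b < x < u_x < y$. To see that $x \lessdot u_x$, suppose $x < v < u_x$. As $v \le x$ is impossible, we have $v \le t$. Then $b < t$, and $b = 2$ by Lemma~\ref{lem:tag}. To see that $u_x \lessdot y$, suppose $u_x < v < y$. As $v \le b$ is impossible, we have $u_x < v \le u_z$ for some $z \in A$, and so $u_x \le z$ or $u_x \le t$. Since $t < u_x$, the first case gives $t < \alpha$, contradicting Lemma~\ref{lem:tag}, and the second gives $t < t$. Hence $x \eps y$.

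  Conversely, let $b < x \lessdot u \lessdot y$. As $u \le b$ is impossible, we have $u \le u_z$ for some $z \in A$. If $u < u_z$, then $b = 2$, because $u_z < y$ and $u \lessdot y$. Otherwise $u = u_z$, and $x < u$ leaves three cases. If $x \le t$, then $b < t$ and so $b = 2$. If $x < z$, then $b = 2$, because $z < u$ and $x \lessdot u$. Finally, if $x = z$, then $x \in A$.
\end{proof}

\section{Interpreting \texorpdfstring{$\ZF$}{ZF}}
\label{sec:zf}

We continue to work in $\IO$, now with $b = \Omega$. By Lemma~\ref{lem:omega}, $\wn \varphi$ is equivalent to $\varphi \rightarrow \Tri$. Proposition~\ref{prop:code} thus says that every bounded subclass of $U$ is a set in the sense of $\eps$, provided that we treat $\Tri$ as a contradiction. The relation $\eps$ is not extensional, but this is harmless by Theorem 1 of Friedman \cite{friedman73}:

\begin{fact}
  $\ZF$ is interpretable in the classical theory $S$, with $\in$ as its only symbol and without equality, whose axioms are set induction and
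  \begin{align*}
    &\text{pairing:}       && \exists z \, (x \in z \land y \in z), \\
    &\text{union:}         && \exists z \ \forall y \in x \ \forall w \in y \ w \in z, \\
    &\text{infinity:}      && \exists z \, (\exists x \ x \in z \land \forall x \in z \ \exists y \in z \ x \in y), \\
    &\text{separation:}    && \exists z \ \forall w \, (w \in z \leftrightarrow w \in x \land \varphi(w)), \\
    &\text{weak powerset:} && \exists z \ \forall y \ \exists v \in z \ \forall w \, (w \in v \leftrightarrow w \in x \land w \in y), \\
    &\text{collection:}    && \forall w \in x \ \exists y \ \varphi(w, y) \rightarrow \exists z \ \forall w \in x \ \exists y \in z \ \varphi(w, y).
  \end{align*}
\end{fact}

We translate each formula $\varphi$ of $S$ into a formula $\varphi^*$ of $\IO$. The translation commutes with $\land$ and $\rightarrow$, and its other clauses are
\begin{gather*}
  \bot^* = \Tri, \qquad (x \in y)^* = \wn \wn (x \eps y), \qquad (\varphi \lor \psi)^* = \wn \wn (\varphi^* \lor \psi^*), \\
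  (\forall x \ \varphi)^* = \forall x \in U \ \varphi^*, \qquad (\exists x \ \varphi)^* = \wn \wn \exists x \in U \ \varphi^*.
\end{gather*}
This is the usual negative translation with $\Tri$ in place of falsity, relativised to the class $U$, which is inhabited by $b^+$. So every $\varphi^*$ is \emph{stable}, that is, $\wn \wn \varphi^* \rightarrow \varphi^*$, and classical derivations translate into intuitionistic ones.

\begin{proposition}
  \label{prop:S}
  For every sentence $\sigma$ provable in $S$, we have $\IO \vdash \sigma^*$.
\end{proposition}

\begin{proof}
  It suffices to treat the axioms, with all parameters taken in $U$. For set induction, assume the translated hypothesis, and prove $y \in U \rightarrow \varphi^*(y)$ by (Ind). The inductive hypothesis gives $x \eps y \rightarrow \varphi^*(x)$ for all $x$, hence $(x \in y)^* \rightarrow \varphi^*(x)$ by stability, and so $\varphi^*(y)$.

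  Each of the remaining axioms asks for a set $z$. By Proposition~\ref{prop:code}, for any bounded class $A \subseteq U$ there is $z \in U$ such that
  \begin{equation}
    \label{eq:comprehension}
    \forall w \, \bigl( (w \in z)^* \leftrightarrow \wn \wn (w \in A) \bigr),
  \end{equation}
  so we only have to specify $A$.

  For pairing, take $A = \{x, y\}$. For union, take $A = \{w \in U : w < x\}$. For separation, take $A = \{w : w \eps x \land \varphi^*(w)\}$, and use that $\wn \wn$ commutes with $\land$ and $\varphi^*$ is stable.

  For infinity, let $\lambda$ be given by (Inf) for $b$, and take $A = \{x \in U : x < \lambda\}$. This class contains $b^+$. For each $x \in A$, we have $x^{++} \in A$ and $x \lessdot x^+ \lessdot x^{++}$, so $x \eps x^{++}$.

  For weak powerset, take $A = \{v \in U : v \subseteq C_x(x^\varepsilon)\}$, which is bounded by (Pow). Given $y$, the code $v = C_x(x^\varepsilon \cap y^\varepsilon)$ belongs to $A$, and by Proposition~\ref{prop:code} it satisfies $(w \in v)^* \leftrightarrow (w \in x)^* \land (w \in y)^*$ for all $w$.

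  For collection, (Coll) gives $\beta$ such that $A = \{y \in U : y < \beta\}$ satisfies
  \[\forall w < x \, \bigl( \exists y \in U \ \varphi^*(w, y) \rightarrow \exists y \in A \ \varphi^*(w, y) \bigr).\]
  Under the translated hypothesis, $w \eps x$ therefore implies $\wn \wn \exists y \in A \ \varphi^*(w, y)$, and hence $(\exists y \in z \ \varphi(w, y))^*$ by \eqref{eq:comprehension}. By stability, the latter already follows from $(w \in x)^*$.
\end{proof}

\begin{corollary}
  \label{cor:zf}
  Let $T$ be an extension of $\IO$ such that $T \nvdash \Tri$. Then $\ZF$ is consistent and $T$ is undecidable.
\end{corollary}

\begin{proof}
  Let $\sigma \mapsto \sigma^\circ$ be Friedman's interpretation followed by our translation. This map is computable, commutes with $\rightarrow$ and sends $\bot$ to $\Tri$. By Proposition~\ref{prop:S}, the set of sentences $\{\sigma : T \vdash \sigma^\circ\}$ contains all theorems of $\ZF$. It is closed under modus ponens and does not contain $\bot$, so it is a consistent theory extending $\ZF$. Every such theory is undecidable, by the G\"odel--Rosser theorem, and hence so is $T$.
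\end{proof}

\section{The case of incomparable ordinals}
\label{sec:bi}

We now work in $\IO$ with an ordinal $b$ as in section~\ref{sec:codes}, and assume that $b \neq 2$. For $b = \Omega$, this assumption is just $\neg \Tri$. Then $\wn$ is ordinary negation and our codes are exact. For a bounded class $A \subseteq U$, let
\[[A] = C_{\down A}(A).\]
This element of $U$ depends only on the members of $A$, and by Proposition~\ref{prop:code} we have $[A]^\varepsilon = A$. Hence $[A] = [B]$ if and only if $A$ and $B$ have the same members.

Our universe of sets will consist of the ordinals that are hereditarily of this form. We define
\[H = \bigl\{ y : \exists w \, \bigl( y \eps w \land \forall z \eps w \ (z = [z^\varepsilon] \land z^\varepsilon \subseteq w^\varepsilon) \bigr) \bigr\},\]
which is a subclass of $U$.

\begin{lemma}
  \label{lem:H}
  If $y \in H$, then $y = [y^\varepsilon]$ and $y^\varepsilon \subseteq H$. If $A \subseteq H$ is bounded, then $[A] \in H$.
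\end{lemma}

\begin{proof}
  The first claim holds because a witness $w$ for $y$ is also a witness for every $x \eps y$. For the second, let $y = [A]$ and $w = [\{y\} \cup \{x \in H : x < y\}]$. Every $z \eps w$ satisfies $z = [z^\varepsilon]$ and $z^\varepsilon \subseteq H$, by assumption if $z = y$ and by the first claim if $z \in H$. As $z \le y$, the class $z^\varepsilon$ is also bounded by $y$, so $z^\varepsilon \subseteq w^\varepsilon$.
\end{proof}

It remains to match the ordinals of $\tuple{H; \eps}$ with those we started from. This needs a recursion along $<$, and so we must code relations on arbitrary ordinals, not only on $U$. For $x, y \in U$, put
\[\tuple{x, y} = \bigl[ \bigl\{ [\{x\}], [\{x, y\}] \bigr\} \bigr].\]
The usual argument for Kuratowski pairs, which is intuitionistically valid, shows that $\tuple{x, y}$ determines $x$ and $y$.

\begin{lemma}
  \label{lem:injection}
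  There is a definable injection $\iota$ from the class of all ordinals into $U$.
\end{lemma}

\begin{proof}
  For a formula $\varphi$, let $\tv{\varphi} = [\{x : x = b^+ \land \varphi\}]$, where $x$ is a new variable. Then $\tv{\varphi} = \tv{\psi}$ if and only if $\varphi \leftrightarrow \psi$. We define
  \[\iota(\xi) = \Bigl\langle \xi \cup b^+, \ \bigl\langle \tv{b < \xi}, \ \bigl[ \{ \tv{0 < \eta} : \eta < \xi \land \eta < b \} \bigr] \bigr\rangle \Bigr\rangle.\]
  Suppose that $\iota(\xi) = \iota(\xi')$ and $\eta < \xi$. By the first component, we have $\eta < \xi'$, or $\eta = b$, or $\eta < b$. If $\eta = b$, then $\eta < \xi'$ by the second component. If $\eta < b$, then the third component gives some $\eta' < \xi'$ such that $\eta' < b$ and $0 < \eta \leftrightarrow 0 < \eta'$. Since $\eta, \eta' \subseteq 1$, this means that $\eta = \eta'$, and again $\eta < \xi'$. So $\xi \subseteq \xi'$, and $\xi = \xi'$ by symmetry.
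\end{proof}

\begin{lemma}
  \label{lem:recursion}
  There is a definable function $o$ on all ordinals such that
  \[o(\alpha) = [\{o(\xi) : \xi < \alpha\}].\]
\end{lemma}

\begin{proof}
  Call $w$ an \emph{attempt up to $\alpha$} if for each $\xi \le \alpha$ there is a unique $y \in U$ with $\tuple{\iota(\xi), y} \eps w$, denoted $w(\xi)$, and moreover $w(\xi) = [\{w(\eta) : \eta < \xi\}]$ for all $\xi \le \alpha$. An attempt up to $\alpha$ is also an attempt up to each $\xi < \alpha$. So by (Ind), any two attempts up to $\alpha$ have the same value at $\alpha$, and we define $o(\alpha)$ to be this value. Whenever there is an attempt up to $\alpha$, the required equation holds at $\alpha$.

  We prove that attempts exist by (Ind). If there is one up to each $\xi < \alpha$, let $y = [\{o(\xi) : \xi < \alpha\}]$. By Lemma~\ref{lem:injection} and irreflexivity,
  \[\bigl[ \{\tuple{\iota(\xi), o(\xi)} : \xi < \alpha\} \cup \{\tuple{\iota(\alpha), y}\} \bigr]\]
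  is then an attempt up to $\alpha$.
\end{proof}

\begin{proposition}
  \label{prop:H}
  The structure $\tuple{H; \eps}$ satisfies $\IZF + \neg \LEM$, and $o$ is an isomorphism from the ordering $<$ onto the ordinals of this structure.
\end{proposition}

\begin{proof}
  By (Ind) and Lemma~\ref{lem:H}, the values of $o$ lie in $H$. We show by induction on $\alpha$ that $o(\alpha) = o(\beta)$ implies $\alpha = \beta$ for all $\beta$. Indeed, the equation says that $\{o(\xi) : \xi < \alpha\} = \{o(\eta) : \eta < \beta\}$, so $\alpha$ and $\beta$ have the same predecessors by the inductive hypothesis. It follows that $\xi < \alpha \leftrightarrow o(\xi) \eps o(\alpha)$. By (Trans), each $o(\alpha)$ is a transitive set of transitive sets in the sense of $\eps$.

  Next, we show by induction on $y$ that every ordinal $y$ of $\tuple{H; \eps}$ is a value of $o$. Each $x \eps y$ is an ordinal of $\tuple{H; \eps}$ with $x < y$, so it is $o(\xi)$ for a unique $\xi$. The class $\{\xi : o(\xi) \eps y\}$ is thus an image of $y^\varepsilon$, and it is downward closed because $y$ is $\eps$-transitive. So it is an ordinal $\alpha$, and $o(\alpha) = [y^\varepsilon] = y$.

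  We turn to the axioms. Extensionality holds because $y = [y^\varepsilon]$ for $y \in H$. Set induction follows from (Ind), as $x \eps y$ implies $x < y$. By Lemma~\ref{lem:H}, every bounded subclass of $H$ is the extension of an element of $H$. This immediately gives empty set, pairing, union and separation, and together with (Coll) it gives collection. For powerset, let $a \in H$. If $z \in H$ and $z^\varepsilon \subseteq a^\varepsilon$, then $v = C_a(z^\varepsilon)$ satisfies $v \subseteq C_a(a^\varepsilon)$ and $z = [v^\varepsilon]$. So all such $z$ lie in the image of the class $\{v : v \subseteq C_a(a^\varepsilon)\}$ under $v \mapsto [v^\varepsilon]$, and that class is bounded by (Pow). For infinity, let $\lambda$ be given by (Inf) for $0$; then $o(\lambda)$ is an inductive set. Finally, the ordinals $o(2)$ and $o(b)$ are incomparable by \eqref{eq:b}, so $\LEM$ fails.
\end{proof}

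We now change sides and start from a universe of sets. For this direction, intuitionistic Kripke--Platek set theory $\IKP$ (with strong infinity, as in \cite{wang25}) is enough, so the next result also applies to $\mathrm{CZF}$. Here $H$, $\eps$ and $o$ denote the formulae above, read in $\tuple{\Ord; \in}$ with the parameter $b$.

\begin{proposition}[$\IKP$]
  \label{prop:V}
  If there are two incomparable ordinals, then there is an ordinal $b \neq 2$ such that $2 \subseteq b$ and every element of $b$ is a subset of $1$. For any such $b$, the recursion
  \[c(x) = [\{c(y) : y \in x\}]\]
  defines an isomorphism from $\tuple{V; \in}$ onto $\tuple{H; \eps}$, whose restriction to $\Ord$ is $o$.
\end{proposition}

\begin{proof}
  Given incomparable $\alpha$ and $\beta$, let $\gamma = \alpha^+ \cup \beta^+$ and
  \[b = 2 \cup \bigl\{ \{z \in 1 : \xi \in \eta\} : \xi, \eta \in \gamma \bigr\}.\]
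  If $b = 2$, then membership is decidable on $\gamma$, and the double induction in Lemma~\ref{lem:omega} shows that any two elements of $\gamma$ are comparable. So $b \neq 2$.

  When $A \subseteq U$ is a set, forming $[A]$ needs only $\Delta_0$-separation, unions and $\Sigma$-replacement, and the proofs of Lemma~\ref{lem:tag} and Proposition~\ref{prop:code} apply unchanged. So $A \mapsto [A]$ is a $\Sigma$-definable operation with $[A]^\varepsilon = A$, and $c$ exists by $\Sigma$-recursion. Lemma~\ref{lem:injection} also remains valid, as it only involves codes of sets. By set induction, $c$ is injective, and hence $y \in x \leftrightarrow c(y) \eps c(x)$.

  The ordinal $w = [\{c(z) : z \in \TC(\{x\})\}]$ witnesses that $c(x) \in H$. Conversely, let $y \in H$ and assume inductively that all elements of $H \cap y$ are values of $c$. Then $y^\varepsilon$, which is a set by $\Delta_0$-separation, consists of values of $c$. Their preimages form a set $x$ by $\Sigma$-replacement, and $c(x) = [y^\varepsilon] = y$.

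  Finally, $[\{\tuple{\iota(\xi), c(\xi)} : \xi \in \alpha^+\}]$ is an attempt up to $\alpha$, for any ordinal $\alpha$, and by induction every attempt agrees with $c$. So $c(\alpha) = o(\alpha)$.
\end{proof}

In particular, every set is the Mostowski collapse of an ordinal under the $\Delta_0$-relation $\eps$. Since this collapse is upwards absolute, any transitive class model of $\IKP$ that contains all ordinals is $V$; for $L$, this is the theorem of Wang \cite{wang25} quoted in the introduction. We now have all the parts of our main result:

\begin{restated}
  \leavevmode
  \begin{enumerate}
    \item The theories $\IO + \neg \Tri$ and $\IZF + \neg \LEM$ are bi-interpretable, the former being interpreted in the latter as $\tuple{\Ord; \in}$.
    \item The following are equivalent: $\ZF$ is consistent; $\IO + \neg \Tri$ is consistent; $\IO \nvdash \Tri$.
    \item Every extension of $\IO$ that does not prove $\Tri$ is undecidable.
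  \end{enumerate}
\end{restated}

\begin{proof}
  For (1), take $b = \Omega$, which is definable without parameters. In $\IZF$ we have $\Omega = \mathcal{P}(1)$, so by Lemma~\ref{lem:omega}, $\IZF + \neg \LEM$ proves that $\tuple{\Ord; \in}$ satisfies $\IO + \neg \Tri$. Proposition~\ref{prop:H} provides the interpretation $\tuple{H; \eps}$ in the other direction. The two composites are isomorphic to the identity through $o$ and $c$, by Propositions \ref{prop:H} and \ref{prop:V}.

  For (2), if $\ZF$ is consistent, then so is $\IZF$ together with the existence of incomparable ordinals, by \cite[Proposition 1]{wang25}. That theory interprets $\IO + \neg \Tri$. If $\IO + \neg \Tri$ is consistent, then clearly $\IO \nvdash \Tri$. The remaining implication of (2), as well as (3), is Corollary~\ref{cor:zf}.
\end{proof}

For set theory itself, the theorem has the following consequences.

\begin{corollary}
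  \leavevmode
  \begin{enumerate}
    \item If $T$ extends $\IZF$ and $T \nvdash \LEM$, then the set of first-order sentences that $T$ proves about $\tuple{\Ord; \in}$ is undecidable.
    \item For $T = \IZF + \neg \LEM$, this set is axiomatised by $\IO + \neg \Tri$.
    \item In $\IZF + \neg \LEM$, every elementary embedding $j$ of $\tuple{\Ord; \in}$ into itself extends uniquely to an elementary embedding of $V$ into itself. (Here elementarity is understood as a scheme.)
  \end{enumerate}
\end{corollary}

\begin{proof}
  The set in (1) is a theory extending $\IO$, and it does not contain $\Tri$ by Lemma~\ref{lem:omega}. For (2), any sentence of this set holds, provably in $\IO + \neg \Tri$, in the ordinals of $\tuple{H; \eps}$, and the isomorphism $o$ transfers it to $<$.

  For (3), as $H$, $\eps$ and $o$ are definable in $\tuple{\Ord; \in}$ without parameters, $j$ restricts to an elementary embedding of $\tuple{H; \eps}$ into itself and commutes with $o$. So $c^{-1} \circ j \circ c$ is elementary on $V$, and it sends an ordinal $\alpha$ to $c^{-1}(o(j(\alpha))) = j(\alpha)$. It is the only such extension, because any elementary embedding of $V$ into itself commutes with the definable injection $c$.
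\end{proof}

By contrast, in $\mathrm{ZFC}$ the ordering of the ordinals has definable elementary self-embeddings other than the identity, such as the map that fixes all $\xi < \omega^\omega$ and sends every other $\xi$ to $\omega^\omega + \xi$.

\section{A final remark}

Let $\IO_R$ be $\IO$ with (Coll) weakened to replacement, that is, with each instance of (Coll) asserted only under the hypothesis
\[\forall \xi, \eta, \eta' \, (\varphi(\xi, \eta) \land \varphi(\xi, \eta') \rightarrow \eta = \eta').\]
By the proof of Proposition~\ref{prop:classical}, this makes no difference in the presence of $\Tri$. However, the strength found in Theorem~\ref{thm:main}(2) is then lost:

\begin{proposition}
  $\ZF$ proves that $\IO_R \nvdash \Tri$.
\end{proposition}

\begin{proof}
  We build a set-sized Kripke model with two nodes. The upper node carries $\tuple{\omega^2; <}$, which satisfies $\IO$ by Proposition~\ref{prop:classical}. By recursion on $\gamma \le \omega^2$, let $D_\gamma$ consist of all pairs $a = (|a|, X_a)$ such that $|a| < \gamma$, $X_a \subseteq D_{|a|}$, and $X_d \subseteq X_a$ for all $d \in X_a$. The lower node has domain $D_{\omega^2}$. There, equality is identity and $d < a$ means $d \in X_a$. The transition map is $a \mapsto |a|$.

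  At the lower node, (Ext) and (Trans) are immediate, and (Ind) follows by induction on $|a|$. For (Sep) applied to $a$, pair the witness at the upper node with the set of all $d \in X_a$ for which the lower node forces $\varphi(d)$. The other axioms have witnesses of the form $(\gamma, D_\gamma)$. For (Pow), take $\gamma = |a| + 1$. For (Inf), take $\gamma = |a| + \omega$, noting that the successor of $d$ is $(|d| + 1, X_d \cup \{d\})$. For replacement, let $\gamma$ be a witness at the upper node. If $d \in X_a$ and the lower node forces $\varphi(d, e)$, then $\varphi(|d|, |e|)$ holds at the upper node, so $|e| < \gamma$ by uniqueness, that is, $e \in D_\gamma$.

  Finally, the lower node forces none of the three alternatives of $\Tri$ for $(0, \varnothing)$ and $(1, \varnothing)$.
\end{proof}

This model does not satisfy $\neg \Tri$, as its upper node is classical. In fact, sections \ref{sec:codes} and \ref{sec:bi} need only replacement, except to verify collection itself. So $\IO_R + \neg \Tri$ is bi-interpretable with $\IZF_R + \neg \LEM$, where $\IZF_R$ is $\IZF$ with replacement in place of collection. Whether $\ZF$ proves the consistency of $\IZF_R$ is a well-known question, going back to Friedman and \v{S}\v{c}edrov \cite{friedman-scedrov85}, and we have not been able to settle it. The results above show that, for a positive answer, it would suffice to construct in $\ZF$ a Kripke model of $\IO_R + \neg \Tri$, a theory of a single ordering.

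\end{document}
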